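\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sbox}{\mathcal{S}_{\mathrm{box}}}
\newcommand{\Spot}{\mathcal{S}_{\mathrm{pot}}}
\newcommand{\CBox}{\operatorname{Box}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\serv}{\operatorname{serv}}
\newcommand{\dang}{\operatorname{dang}}

\begin{document}

\title{The doubly biased diameter game on $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

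\begin{abstract}
In the $(a:b)$ diameter game, Maker and Breaker claim $a$ and $b$ edges of $K_n$ per move, and Maker tries to build a spanning subgraph of diameter at most $d$. The order of the threshold bias was recently determined for $a=1$. For fixed $a\geq 2$, Balogh, Martin and Pluh\'ar conjectured in 2009 that the threshold bias is $n^{1-1/d}$ up to a polylogarithmic factor, but the known bounds differ by a power of $n$. For $a=d=2$ they are roughly $n^{1/8}$ and $n^{1/2}$.

We prove this conjecture and find the exact order of magnitude. For every fixed $d\geq 2$, and uniformly for $2\leq a<n/2$, the threshold bias is of order $\min\{n,\,an^{1-1/d}(a+\ln n)^{-1/d}\}$. In particular, two edges per move are enough to restore the probabilistic intuition for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

An $(a:b)$ \emph{Maker-Breaker game} is given by a finite \emph{board} and a family of \emph{winning sets}. The two players move alternately, Maker first. In each move Maker takes $a$ free elements of the board and Breaker takes $b$, or all remaining ones if there are fewer. Maker wins if she ends up owning a winning set, and Breaker wins otherwise. Raising a player's bias never hurts that player. So, for given $a$, the outcome is described by the \emph{threshold bias}, the least $b$ for which Breaker wins. We refer to~\cite{HKSSbook} for background.

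\medskip

{\bf The probabilistic intuition.} If both players choose edges of $K_n$ at random, then Maker's graph resembles the random graph $G_{n,p}$ with $p=a/(a+b)$. For several important games this predicts the outcome of perfect play. Chv\'atal and Erd\H{o}s~\cite{CE} showed that the $(1:b)$ connectivity game has a threshold bias of order $n/\ln n$. The predicted value $(1+o(1))n/\ln n$ was established by Gebauer and Szab\'o~\cite{GS} for connectivity and by Krivelevich~\cite{Kriv} for Hamiltonicity. Hefetz, Mikala\v{c}ki and Stojakovi\'c~\cite{HMS} treated the $(a:b)$ connectivity game, where the threshold bias is of order $an/(a+\ln n)$ for all $a<n/2$.

\medskip

{\bf The diameter game.} In the game $\cD_d$, introduced by Balogh, Martin and Pluh\'ar~\cite{BMP}, the board is $E(K_n)$ and Maker needs a spanning subgraph of diameter at most $d$. We denote its threshold bias by $b_d(a,n)$. By a theorem of Bollob\'as~\cite{Bol}, the diameter of $G_{n,p}$ drops to $d$ at $p=(1+o(1))(2n\ln n)^{1/d}/n$. Hence the probabilistic intuition suggests that $b_d(a,n)$ is of order
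\begin{equation}\label{eq:intuition}
a\,n^{1-1/d}(\ln n)^{-1/d}.
\end{equation}
For $a=1$ this is far from true. For instance, if $n\geq 4$, then Breaker wins the $(1:1)$ game $\cD_2$ by pairing the edges $uw$ and $vw$ for two fixed vertices $u,v$. The main discovery of~\cite{BMP} is that a second edge per move changes the game considerably.

\begin{thm}[\cite{BMP}]\label{thm:BMP}
For every $\eps>0$ and all large $n$,
\[
\frac{n^{1/8}}{9(\ln n)^{3/8}}\leq b_2(2,n)\leq (2+\eps)\sqrt{\frac{n}{\ln n}}.
\]
Moreover, $b_d(a,n)=O(n^{1-1/d})$ for fixed $a\geq 2$ and $d\geq 3$, and $b_d(1,n)=O(n^{1-1/(d-1)})$ for fixed $d\geq 3$.
\end{thm}

Balogh, Martin and Pluh\'ar conjectured that these upper bounds are tight up to polylogarithmic factors. They suggested that $b_2(2,n)$ might even be of order $\sqrt{n/\ln n}$, and they singled out $b_3(3,n)$ and $b_3(2,n)$ as further open cases. For $a=1$ the problem was recently solved by Barkey, Borchardt, Clemens, Maksimovi\'c, Mikala\v{c}ki and Stojakovi\'c~\cite{Barkey}, and there the conjecture fails when $d\geq 4$.

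\begin{thm}[\cite{Barkey}]\label{thm:Barkey}
For every fixed $d\geq 3$ we have $b_d(1,n)=\Theta\big(n^{1-1/\lceil d/2\rceil}\big)$.
\end{thm}

For fixed $a\geq 2$, the best lower bounds we are aware of are the one in Theorem~\ref{thm:BMP} for $d=2$ and the one inherited from Theorem~\ref{thm:Barkey} for $d\geq 3$. So a polynomial gap remained for every $d$. We close this gap, and we also allow $a$ to grow with $n$.

\begin{thm}\label{thm:main}
For every $d\geq 2$ there is $c>0$ such that, for all large $n$ and all integers $2\leq a<n/2$,
\[
c\cdot\min\left\{n,\ \frac{a\,n^{1-1/d}}{(a+\ln n)^{1/d}}\right\}
\leq b_d(a,n)\leq
9\cdot\min\left\{n,\ \frac{a\,n^{1-1/d}}{(a+\ln n)^{1/d}}\right\}.
\]
\end{thm}

Thus~\eqref{eq:intuition} is the correct order for $2\leq a\leq \ln n$. The order is $(an)^{1-1/d}$ for $\ln n\leq a\leq n^{1/(d-1)}$, and it is $n$ for larger $a<n/2$. In particular, the conjecture of Balogh, Martin and Pluh\'ar holds whenever Maker has more than one edge per move.

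\begin{cor}\label{cor:fixed}
For fixed $a,d\geq 2$ we have $b_d(a,n)=\Theta\big(n^{1-1/d}(\ln n)^{-1/d}\big)$. For example, $b_2(2,n)=\Theta(\sqrt{n/\ln n})$, and both $b_3(2,n)$ and $b_3(3,n)$ are of order $n^{2/3}(\ln n)^{-1/3}$.
\end{cor}

{\bf Playing with two edges per move.} The step from bias $1$ to bias $2$ also matters when Maker must keep her graph connected~\cite{LP} or must follow a walk. Our approach comes from the strategy of Clemens, Gupta and Mogge~\cite{CGM} for the $(2:2)$ Walker-Breaker game on $G_{n,p}$. They protect each target vertex by many branching tree structures, and they charge each edge of Breaker to the few targets whose structures it damages. A continuous box game then selects a target to be rescued, and the rescue relies on claiming a path of length two in one move. In parallel, random edges are exposed as in the work of Ferber, Krivelevich and Naves~\cite{FKN}.

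We apply this scheme with pairs of vertices as targets. Maker grows a random tree from each vertex of a pair, and tries to claim a \emph{bridge}, an edge that joins the two trees to a path of length $d$. Growing neighbourhoods from both ends is also the approach of~\cite{BMP,Barkey}, and rescuing pairs by paths of length two occurs in~\cite{BMP}. The new ingredient is that the depths at which our trees meet are not prescribed. We show that, in whichever order Breaker forces the trees to grow, a pair can be joined by a path of length two between its trees until it has received many bridges. Bridges are created only during Maker's moves, so with her second edge she can choose among them before Breaker does. This is the point at which $a\geq 2$ is needed.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains two auxiliary games and a tail estimate. In Section~\ref{sec:structures} we define trees and bridges and state the Main Technical Lemma. Section~\ref{sec:strategy} derives the lower bound of Theorem~\ref{thm:main} from this lemma, which is proved in Section~\ref{sec:technical}. The upper bound is proved in Section~\ref{sec:breaker}, and Section~\ref{sec:concluding} lists some open problems.

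\subsection{Notation}
We write $[k]=\{1,\dots,k\}$. At any moment of a game, $M$ and $B$ are the current graphs of Maker and Breaker, identified with their edge sets, and $d_B(x)$ is the degree of $x$ in $B$. An edge is \emph{free} if it is unclaimed, and \emph{available} if it is not in $B$. A \emph{round} is a move of Maker followed by a move of Breaker. If Maker is told to claim an edge that she already owns, she does nothing. If her strategy uses fewer than $a$ edges, she completes her move with further free edges. Ties and arbitrary choices are settled by fixed rules. Throughout, $d\geq 2$ is fixed and $n$ is large in terms of $d$ only.

\section{Preliminaries}\label{sec:prelim}

\subsection{A continuous box game}
The following game combines the continuous box game of~\cite{HKSS} with the MinBox game of~\cite{FKN}, whose danger function goes back to~\cite{GS}. We need a version with several actions per round, so we include a proof.

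In the game $\CBox(N,m,\beta)$ there are $N$ boxes, each with a \emph{load} that is initially $0$. In every round, Loader raises the loads by non-negative reals that sum to at most $m\beta$. Then Server takes $m$ \emph{actions}. In each action she either passes or \emph{serves} one box, and $\serv(F)$ counts how often box $F$ has been served. Boxes may be discarded at arbitrary moments. The boxes not yet discarded are \emph{present}.

Server's strategy $\Sbox$ is as follows. She divides each increase of a load into $m$ equal parts and \emph{books} the $r$-th part just before her $r$-th action of that round. Let $\dang(F)$ be the booked load of $F$ minus $3\beta\serv(F)$. If some present box has positive danger, she serves a present box of largest danger. Otherwise she passes.

\begin{lemma}\label{lem:box}
The strategy $\Sbox$ serves only boxes of positive load, and at all times every present box $F$ satisfies
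\[
\load(F)\leq m\beta+3\beta\big(\serv(F)+\ln(2N)\big).
\]
\end{lemma}

\begin{proof}
The first statement is clear. Let $\Psi=\sum_F\exp(\dang(F)/(3\beta))$, where the sum is over the present boxes. Discarding boxes can only lower $\Psi$. Before each action a total of at most $\beta$ is booked. If all terms of $\Psi$ are at most $W$ before this booking, then by convexity it raises $\Psi$ by at most $(e^{1/3}-1)W<0.4W$.

We show that $\Psi\leq 2N$ immediately before every action. At the start and after a pass, all terms are at most $1$, so $\Psi\leq N+0.4$ at the next action. If Server serves a box, then its term $W$ is the largest one, and $\Psi$ falls by at least $(1-1/e)W>0.6W$. This outweighs the next booking. Hence the danger of a present box never exceeds $3\beta\ln(2N)$. The load not yet booked is at most $m\beta$, and the lemma follows.
\end{proof}

\subsection{A potential criterion for growing sets}
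Next we adapt the argument of Erd\H{o}s and Selfridge~\cite{ES} and Beck~\cite{Beck} to sets that grow during the game. Potential arguments for changing hypergraphs were used earlier in~\cite{BMP} and in the Spooky Box Game of Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP}.

Consider $N$ subsets of a finite board, all initially empty and \emph{active}. A set may become inactive at any time, and it is inactive as soon as it contains an element of Maker. It then stays inactive. Each round has three parts:
\begin{enumerate}[label=(\arabic*)]
\item the sets may be enlarged in any way;
\item Maker claims $m$ free elements, or all of them if there are fewer;
\item Breaker claims at most $m\beta$ free elements.
\end{enumerate}
Maker may claim additional elements at any point before part (3). Let $k_t(F)$ be the number of elements of the current set $F$ that Breaker claims in round $t$. Given $\kappa>0$, let $\sigma(F)$ be the sum of those $k_t(F)$ so far that are at most $\kappa$.

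\begin{lemma}\label{lem:potential}
Maker has a strategy $\Spot$ for part (2) such that at all times every active set $F$ satisfies
\[
\sigma(F)\leq\frac{\kappa\ln N}{\ln(1+\kappa/\beta)}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\kappa^{-1}\ln(1+\kappa/\beta)$ and $\Phi=\sum_F e^{\lambda\sigma(F)}$, summed over the active sets. The weight $w(x)$ of an element $x$ is the same sum restricted to the active sets containing $x$. In part (2), Maker repeatedly claims a free element of largest weight.

Initially $\Phi=N$, and only part (3) can raise $\Phi$. Let $w^*$ be the largest weight of a free element just before part (3) of round $t$. We may assume that there is such an element, since otherwise Breaker does not move. Weights do not increase between parts (1) and (3). So each of Maker's $m$ choices had weight at least $w^*$, and together they lowered $\Phi$ by at least $mw^*$. By convexity, $e^{\lambda k}-1\leq k/\beta$ for $0\leq k\leq\kappa$. Therefore Breaker raises $\Phi$ by at most
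\[
\frac1\beta\sum_{F\text{ active}}e^{\lambda\sigma(F)}k_t(F)=\frac1\beta\sum_{x\text{ claimed in (3)}}w(x)\leq mw^*.
\]
Thus $\Phi\leq N$ throughout, which gives $\sigma(F)\leq\lambda^{-1}\ln N$ for every active $F$.
\end{proof}

\subsection{Probabilistic tools}
We use the following standard form of Chernoff's inequality.

\begin{lemma}\label{lem:chernoff}
Suppose that at most $r$ steps of a random process are \emph{trials}, and that the past determines whether a step is a trial. Suppose that each trial, conditioned on the past, fails with probability at most $q$. Then for $s\geq 7rq$, the probability of at least $s$ failures is at most $e^{-s}$.
\end{lemma}

\begin{proof}
The number $X$ of failures satisfies $\mathbb{E}e^{2X}\leq(1+(e^2-1)q)^r\leq e^{7rq}\leq e^{s}$. Now apply Markov's inequality.
\end{proof}

\section{Trees and bridges}\label{sec:structures}

\subsection{The growth process}\label{subsec:growth}
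In Sections~\ref{sec:structures}--\ref{sec:technical} we use the constants
\[
\delta=\frac1{500d},\qquad c_0=\frac{\delta}{8d},\qquad \alpha=\frac{\delta^2}{4}.
\]
We fix an integer $m$ with $1\leq m\leq\alpha n^{1/(d-1)}$, put
\[
D=\left\lceil\big(n(m+\ln n)\big)^{1/d}\right\rceil\qquad\text{and}\qquad\beta=\frac{c_0n}{D},
\]
and assume that Breaker's bias satisfies $b\leq m\beta$. For large $n$ we have $m^{d-1}\leq n$ and $2(m+\ln n)\leq\delta^2n^{1/(d-1)}$. It follows that
\begin{equation}\label{eq:param}
\begin{gathered}
D\geq\max\{m,n^{1/d}\},\qquad D^d\leq 2n(m+\ln n),\\
D^{d-1}\leq\delta n,\qquad\beta(m+\ln n)\leq c_0D^{d-1}.
\end{gathered}
\end{equation}

Every vertex has $D$ \emph{slots of level $i$} for each $i\in[d-1]$. All slots are initially empty, and a vertex is \emph{unfinished} while it has an empty slot. A vertex $x$ is \emph{heavy} if $d_B(x)>\delta n$, and \emph{light} otherwise.

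To decide which slot to fill next, Maker simulates the game $\CBox(n,m,2\beta)$ with one box per vertex. The load of $x$ is $\max\{0,d_B(x)-\delta n\}$, and $x$ is discarded when its last slot is filled. A move of Breaker raises the total load by at most $2m\beta$, so it is a legal move of Loader. Before Maker's first move, Loader adds nothing.

\begin{dfn}[Growth process]\label{dfn:growth}
As long as there are empty slots, Maker begins each move with $m$ \emph{growth steps}, one for each action of $\Sbox$ in this simulated game. A growth step has two parts.
\begin{enumerate}[label=(\roman*)]
\item If $\Sbox$ serves a vertex, Maker selects any empty slot of that vertex. If $\Sbox$ passes, she selects a slot whose level is smallest among all empty slots.
\item Let $x$ be the owner of the selected slot. Call $z\neq x$ \emph{admissible} if $z$ is light and $xz$ is available. Maker chooses an admissible vertex $z$ uniformly at random, \emph{fills} the slot with $z$, and claims $xz$.
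\end{enumerate}
\end{dfn}

\begin{clm}\label{clm:growth}
Whatever else the players do, the growth process can be carried out and has the following properties.
\begin{enumerate}
\item[(G1)] At all times, every unfinished vertex $x$ satisfies $d_B(x)\leq2\delta n$.
\item[(G2)] In every growth step there are at least $n/2$ admissible vertices.
\item[(G3)] When a slot of level $i$ is filled with $z$, all slots of $z$ of level greater than $i$ are empty.
\end{enumerate}
\end{clm}

\begin{proof}
Suppose that all steps so far could be carried out. An unfinished vertex has been served at most $(d-1)D$ times. By Lemma~\ref{lem:box} and~\eqref{eq:param}, its load is at most
\[
2m\beta+6\beta\big((d-1)D+\ln(2n)\big)\leq(2+6d)\beta D\leq 7dc_0n\leq\delta n.
\]
This gives (G1). There are $n(d-1)D$ slots, so before any growth step Breaker has moved fewer than $ndD/m$ times and owns at most $ndD\beta=c_0dn^2$ edges. Hence at most $2c_0dn/\delta=n/4$ vertices are heavy. At least $n-1-n/4-2\delta n\geq n/2$ vertices are therefore admissible, which gives (G2) and allows the next step.

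For (G3), note that the slot being filled was empty during all earlier steps. So every earlier step in which $\Sbox$ passed filled a slot of level at most $i$. All other steps filled slots of vertices with positive load, and these vertices are heavy. Since $z$ is light, (G3) follows.
\end{proof}

\subsection{The structure of a pair}
We call a pair $P=\{u,v\}$ of distinct vertices \emph{resolved} if $M$ contains a path of length at most $d$ between $u$ and $v$. The growth process gives each pair the following structure, which Maker records but which costs her no further edges.

\begin{dfn}[Trees and bridges]\label{dfn:trees}
For $P=\{u,v\}$ we maintain vertex-disjoint rooted trees $T^P_u,T^P_v\subseteq M$ and a set $F_P$ of edges, called the \emph{bridges} of $P$. Initially the trees consist of their roots $u$ and $v$, which have depth $0$, and $F_P=\varnothing$.

An empty slot of level $i$ is \emph{open for $P$} if its owner has depth $i-1$ in one of the two trees. A growth step that fills such a slot is a \emph{$P$-step of level $i$}. Suppose that it fills a slot of $x$ with $z$. If $z$ already lies in one of the two trees, nothing changes. Otherwise,
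\begin{itemize}
\item we attach $z$ as a child of $x$, so that $z$ has depth $i$, and
\item we add to $F_P$ every available edge $zy$ for which $y$ currently has depth $d-1-i$ in the other tree.
\end{itemize}
\end{dfn}

The next observation is immediate from the definition.

\begin{obs}\label{obs:bridges}
Each tree has at most $D^i$ vertices of depth $i$ and none of depth greater than $d-1$. Each bridge joins a vertex of $T^P_u$ to a vertex of $T_v^P$, and their depths add up to $d-1$. So $P$ is resolved if $F_P$ contains an edge of Maker. Moreover, every edge of $F_P\cap B$ was claimed after it had become a bridge of $P$.
\end{obs}

\begin{lemma}[Main Technical Lemma]\label{lem:technical}
Suppose that Maker follows the growth process, and that all her other decisions and those of Breaker are made by fixed deterministic rules. Then with probability $1-o(1)$ the following properties hold throughout the game.
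\begin{enumerate}
\item[(C)] \underline{Connections:} If a pair $P$ satisfies $|F_P\cap B|<D^{d-1}/4$, then there is a set of at most two available edges whose addition to $M$ resolves $P$.
\item[(O)] \underline{Overlaps:} If $m\leq n^{1/(4d)}$, then $|F_P\cap F_{P'}|\leq\beta/(4m)$ for all pairs $P\neq P'$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:technical}. Property (C) reduces Maker's task to keeping $|F_P\cap B|$ small for all unresolved pairs. Property (O) says that one move of Breaker can do substantial damage to only a few pairs. It is needed only to obtain the correct dependence on $a$, and it plays no role in Corollary~\ref{cor:fixed}.

\section{Maker's strategy}\label{sec:strategy}

The lower bound in Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:maker}
Let $m$, $D$ and $\beta$ be as in Subsection~\ref{subsec:growth}, and let $b\leq m\beta$. Suppose that $a\geq 4m$, or that $m=1$ and $a\geq 2$. Then Maker wins the $(a:b)$ game $\cD_d$ on $K_n$.
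\end{thm}

Indeed, given $a\geq2$, let $m$ be the minimum of $\max\{1,\lfloor a/4\rfloor\}$ and $\lfloor\alpha n^{1/(d-1)}\rfloor$. Theorem~\ref{thm:maker} and~\eqref{eq:param} give
\[
b_d(a,n)>m\beta\geq\frac{c_0}{2}\cdot\frac{m\,n^{1-1/d}}{(m+\ln n)^{1/d}}.
\]
If $m=\max\{1,\lfloor a/4\rfloor\}$, then $a/8\leq m\leq a$, and the right side is at least $\frac{c_0}{16}an^{1-1/d}(a+\ln n)^{-1/d}$. Otherwise $m\geq\frac\alpha2n^{1/(d-1)}\geq\ln n$, and the right side is at least $\frac{c_0\alpha}{8}n$. In both cases we obtain the required bound.

To prove Theorem~\ref{thm:maker}, we give a randomized strategy that wins with positive probability against any fixed strategy of Breaker. Then Breaker has no winning strategy, and since the game is finite and of perfect information, Maker has one. This use of randomness is standard, see~\cite{BL,FKN}.

\subsection{Our setup}
Put $N=\binom n2$ and
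\[
\kappa=\begin{cases}\beta&\text{if }m\leq n^{1/(4d)},\\ m\beta&\text{otherwise.}\end{cases}
\]
Let $k_t(P)$ be the number of bridges of $P$ that Breaker claims in round $t$. We speak of a \emph{burst} if $k_t(P)>\kappa$. At any moment, let
\[
\sigma(P)=\sum_{t:\,k_t(P)\leq\kappa}k_t(P)\qquad\text{and}\qquad\tau(P)=\sum_{t:\,k_t(P)>\kappa}k_t(P),
\]
where $t$ ranges over the rounds played so far. By Observation~\ref{obs:bridges},
\begin{equation}\label{eq:split}
|F_P\cap B|=\sigma(P)+\tau(P).
\end{equation}

Maker controls the two terms separately. For $\sigma$ she uses Lemma~\ref{lem:potential} with the $N$ sets $F_P$, where $F_P$ is active as long as $P$ is unresolved. For $\tau$ she simulates a second box game, $\CBox(N,m,2\beta)$, which we call the \emph{burst game}. It has one box for each pair $P$, with load $\tau(P)$, and this box is discarded as soon as $P$ is resolved.

\subsection{Strategy description}
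Every move of Maker consists of three parts, in this order.

\medskip

{\bf Part I (growing).} She performs the growth steps of Definition~\ref{dfn:growth} and updates all trees and bridges.

\smallskip

{\bf Part II (rescuing).} She takes the $m$ actions of $\Sbox$ in the burst game. Whenever a pair $P$ is served, she claims at most two available edges that resolve $P$. If there are no such edges, she claims nothing and we say that the rescue \emph{fails}.

\smallskip

{\bf Part III (bridging).} She claims $m$ edges according to $\Spot$.

\medskip

These parts use at most $m+2m+m=4m$ edges. If $m=1$, then $k_t(P)\leq b\leq\beta=\kappa$, so there are no bursts and no pair is ever served. In this case she uses at most two edges. Hence the strategy is legal under the assumptions of Theorem~\ref{thm:maker}.

\subsection{Strategy discussion}
Fix a strategy of Breaker. By Lemma~\ref{lem:technical}, properties (C) and (O) hold with positive probability. We show that Maker wins every play in which they hold.

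\begin{clm}[Small losses]\label{clm:small}
At all times, every unresolved pair $P$ satisfies $\sigma(P)\leq 8d\beta(m+\ln n)$.
\end{clm}

\begin{proof}
Bridges are added only in Part I, so Lemma~\ref{lem:potential} applies. Note that $\ln N\leq2\ln n$. If $\kappa=\beta$ and $m\leq n^{1/(4d)}$, the lemma gives $\sigma(P)\leq 2\beta\ln n/\ln 2\leq3\beta\ln n$. If $m>n^{1/(4d)}$, it gives $\sigma(P)\leq 2m\beta\ln n/\ln(1+m)\leq 8dm\beta$.
\end{proof}

\begin{clm}[Bursts]\label{clm:bursts}
In every round, $\sum_P\tau(P)$ increases by at most $2m\beta$.
\end{clm}

\begin{proof}
If $m>n^{1/(4d)}$, then $\kappa\geq b$ and there are no bursts. So let $m\leq n^{1/(4d)}$, in which case $\kappa=\beta$. Take distinct pairs $P_1,\dots,P_r$ with $r\leq2m$. By the Bonferroni inequality and (O), in each round $t$,
\[
\sum_{j=1}^rk_t(P_j)\leq b+\binom r2\frac{\beta}{4m}\leq\frac32m\beta.
\]
If $2m$ pairs had a burst in round $t$, the left side for these pairs would exceed $2m\beta$. So fewer than $2m$ pairs have a burst, and the same inequality applied to all of them proves the claim.
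\end{proof}

\begin{clm}[Following Part II]\label{clm:rescue}
No rescue fails, and at all times every unresolved pair $P$ satisfies $|F_P\cap B|<D^{d-1}/4$.
\end{clm}

\begin{proof}
Consider any moment before which no rescue has failed. All pairs served so far have been resolved, so an unresolved pair $P$ has never been served. By Claim~\ref{clm:bursts}, Loader's moves in the burst game are legal. Lemma~\ref{lem:box} therefore gives
\[
\tau(P)\leq2m\beta+6\beta\ln(2N)\leq12\beta(m+\ln n).
\]
Together with~\eqref{eq:split}, Claim~\ref{clm:small} and~\eqref{eq:param}, this yields
\[
|F_P\cap B|\leq(8d+12)\beta(m+\ln n)\leq(8d+12)c_0D^{d-1}<\frac{D^{d-1}}{4}.
\]
By (C), a rescue attempted at this moment succeeds. The claim follows by induction.
\end{proof}

Suppose that some pair $P$ is unresolved at the end of the game. By Claim~\ref{clm:rescue} and (C), it can be resolved by adding available edges to $M$. But no edge is free any more, so all available edges already belong to $M$, a contradiction. Hence $M$ has diameter at most $d$, and Theorem~\ref{thm:maker} follows.\hfill$\Box$

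\section{Proof of the Main Technical Lemma}\label{sec:technical}

By (G2), conditioned on the past, the vertex $z$ chosen in a growth step lies in any given set $Z$ with probability at most $2|Z|/n$. We use nothing else about its distribution.

\medskip

\underline{\bf Property (C):} Fix $P=\{u,v\}$. Consider a $P$-step of level $i$ that fills a slot in one of the trees with $z$. Let $Y$ be the set of unfinished vertices of depth $d-1-i$ in the other tree, just before this step. We call the step \emph{bad} if $z$ already lies in one of the two trees, or if more than $|Y|/2$ vertices of $Y$ are adjacent to $z$ in $B$. Otherwise the step is \emph{good}.

\begin{clm}\label{clm:bad}
With probability $1-o(1)$, for all pairs $P$ and all $i\in[d-1]$, there are at most $D^i/(2d)$ bad $P$-steps of level $i$.
\end{clm}

\begin{proof}
We condition on the past of a $P$-step. The two trees together have at most $4D^{d-1}\leq4\delta n$ vertices, so $z$ is one of them with probability at most $8\delta$. By (G1), each $y\in Y$ is adjacent to $z$ in $B$ with probability at most $4\delta$. By Markov's inequality, this happens for more than $|Y|/2$ vertices with probability at most $8\delta$. So the step is bad with probability at most $16\delta$.

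There are at most $2D^i$ $P$-steps of level $i$, and $7\cdot2D^i\cdot16\delta\leq D^i/(2d)$. By Lemma~\ref{lem:chernoff}, the bound fails for given $P$ and $i$ with probability at most $\exp(-D^i/(2d))\leq\exp(-n^{1/d}/(2d))$. A union bound completes the proof.
\end{proof}

We assume that the conclusion of Claim~\ref{clm:bad} holds and deduce (C). For $0\leq j\leq d-2$, let $\mu_u(j)$ be $D^{-(j+1)}$ times the number of slots that are open for $P$ and belong to vertices of depth $j$ in $T^P_u$. Define $\mu_v(j)$ in the same way, and put
\[
Q=\sum_{j+j'\leq d-2}\mu_u(j)\,\mu_v(j').
\]
Initially $\mu_u(0)=\mu_v(0)=1$ and all other values are $0$, so $Q=1$.

\begin{clm}\label{clm:mass}
At all times, $|F_P|\geq\frac12\left(\frac12-Q\right)D^{d-1}$.
\end{clm}

\begin{proof}
Only $P$-steps change $\mu_u$ and $\mu_v$. Consider a $P$-step of level $i$, say in $T^P_u$, that chooses the vertex $z$. It lowers $\mu_u(i-1)$ by $D^{-i}$. If $z$ is attached and $i\leq d-2$, then by (G3) all $D$ slots of $z$ of level $i+1$ become open, so $\mu_u(i)$ rises by $D^{-i}$. Nothing else changes, because the trees are vertex-disjoint. In particular, neither $\sum_j\mu_u(j)$ nor $\sum_j\mu_v(j)$ ever exceeds $1$.

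It follows that the step lowers $Q$ by at most $D^{-i}\sum_j\mu_v(j)\leq D^{-i}$. By Claim~\ref{clm:bad}, all bad steps together lower $Q$ by at most $(d-1)/(2d)<1/2$.

Now let the step be good, so that $z$ is attached. Then $Q$ falls by exactly
\[
D^{-i}\sum_{j=0}^{d-1-i}\mu_v(j)-D^{-i}\sum_{j=0}^{d-2-i}\mu_v(j)=D^{-i}\mu_v(d-1-i),
\]
where the second sum is empty if $i=d-1$. The slots counted by $\mu_v(d-1-i)$ belong to vertices of $Y$, and each such vertex has at most $D$ of them. So $\mu_v(d-1-i)\leq|Y|D^{-(d-1-i)}$, and $Q$ falls by at most $|Y|/D^{d-1}$. In the same step, at least $|Y|/2$ edges between $z$ and $Y$ become bridges of $P$. None of them was in $F_P$ before, since $z$ was in neither tree.

Summing over all steps so far gives $1-Q\leq\frac12+2|F_P|/D^{d-1}$, as claimed.
\end{proof}

Suppose now that $|F_P\cap B|<D^{d-1}/4$. If $Q=0$, then $|F_P|\geq D^{d-1}/4$ by Claim~\ref{clm:mass}. So some bridge of $P$ is available, and adding it to $M$ resolves $P$. If $Q>0$, then there are unfinished vertices $x\in T^P_u$ and $y\in T^P_v$ whose depths add up to at most $d-2$. By (G1), at least $n-2-4\delta n>0$ vertices $w$ are joined to both $x$ and $y$ by available edges. Adding $xw$ and $wy$ to $M$ creates a walk of length at most $d$ from $u$ to $v$, which resolves $P$. This proves (C).

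\medskip

\underline{\bf Property (O):} Let $m\leq n^{1/(4d)}$ and put $\eta=n^{1/(3d)}/D$. By~\eqref{eq:param},
\begin{equation}\label{eq:eta}
\frac{56D^{d-1}}{n}\leq\frac{112(m+\ln n)}{D}\leq\eta.
\end{equation}
For every vertex $u$ we define sets $L_0(u),\dots,L_{d-1}(u)$. Let $L_0(u)=\{u\}$, and let the other sets be empty initially. Whenever a slot of level $i$ whose owner currently lies in $L_{i-1}(u)$ is filled with $z$, we add $z$ to $L_i(u)$. Then $|L_i(u)|\leq D^i$. Moreover, for every pair $P$ containing $u$, all vertices of depth $i$ in $T^P_u$ lie in $L_i(u)$.

\begin{clm}\label{clm:layers}
With probability $1-o(1)$, for all $u\neq u'$ and $0\leq i\leq d-1$ we always have $|L_i(u)\cap L_i(u')|\leq i\eta D^i$.
\end{clm}

\begin{proof}
Fix $u\neq u'$ and $i\in[d-1]$. At most $2D^i$ growth steps fill a slot of level $i$ whose owner lies in $L_{i-1}(u)\cup L_{i-1}(u')$ at that time. Call such a step a \emph{collision} if the chosen vertex already lies in $L_i(u)\cup L_i(u')$. Its conditional probability of being a collision is at most $4D^{d-1}/n$. By~\eqref{eq:eta} and Lemma~\ref{lem:chernoff}, there are more than $\eta D^i$ collisions with probability at most $\exp(-\eta D^i)\leq\exp(-n^{1/(3d)})$. By a union bound, with probability $1-o(1)$ this happens for no choice of $u,u',i$.

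Let $I_i$ be the final size of $L_i(u)\cap L_i(u')$, so $I_0=0$. If a vertex entered $L_i(u)$ and $L_i(u')$ in the same step, then the slot filled in that step belongs to a vertex of $L_{i-1}(u)\cap L_{i-1}(u')$. If it entered them in different steps, then the later one is a collision. Hence $I_i\leq DI_{i-1}+\eta D^i$, and the claim follows by induction on $i$.
\end{proof}

Assume that the conclusion of Claim~\ref{clm:layers} holds. Let $P\neq P'$, and write $P=\{u,v\}$ with $u\notin P'$. By Observation~\ref{obs:bridges}, every edge of $F_P\cap F_{P'}$ can be written as $xy$ with
\[
x\in L_i(u)\cap L_j(u')\qquad\text{and}\qquad y\in L_{d-1-i}(v)\cap L_{d-1-j}(v'),
\]
for some $0\leq i,j\leq d-1$ and one of the two ways of writing $P'=\{u',v'\}$. There are $2d^2$ such choices. If $i\neq j$, the number of these edges is at most
\[
D^{\min\{i,j\}}\cdot D^{d-1-\max\{i,j\}}\leq D^{d-2}\leq\eta D^{d-1}.
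\]
If $i=j$, it is at most $d\eta D^{d-1}$, since $u\neq u'$. Thus $|F_P\cap F_{P'}|\leq2d^3\eta D^{d-1}$. Finally, by~\eqref{eq:param},
\[
2d^3\eta D^{d-1}\cdot\frac{4m}{\beta}\leq\frac{16d^3}{c_0}\cdot\frac{n^{1/(3d)}\,m(m+\ln n)}{D}=O\big(n^{-1/(6d)}\big),
\]
which is less than $1$ for large $n$. This proves (O), and with it Lemma~\ref{lem:technical}.\hfill$\Box$

\section{Breaker's strategy}\label{sec:breaker}

The upper bound in Theorem~\ref{thm:main} follows from the next theorem. Its proof extends the strategy that was given in~\cite{BMP} for $a=d=2$: Breaker first freezes a ball around one vertex, and then separates another vertex from this ball by a box game as in~\cite{CE}.

\begin{thm}\label{thm:breaker}
Let $1\leq a<n/2$. If $b\geq n-1$ or $b\geq 8an^{1-1/d}(a+\ln n)^{-1/d}$, then Breaker wins the $(a:b)$ game $\cD_d$ on $K_n$.
\end{thm}

\begin{proof}
After Maker's first move, some vertex $u$ is isolated in $M$. If $b\geq n-1$, Breaker claims all edges at $u$ and wins. So let $b<n-1$, and put $\Delta=an/b$. Then
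\[
a<\Delta\leq\tfrac18\big(n(a+\ln n)\big)^{1/d}.
\]
Let $U_i$ be the set of vertices at distance at most $i$ from $u$ in $M$.

\smallskip

{\bf Phase I.} Breaker plays stages $i=1,\dots,d-1$. In stage $i$ he claims free edges incident with $U_{i-1}$ until none are left. The stage ends with Maker's reply to his last such move. By induction, $U_i$ does not change after stage $i$. Indeed, every edge of a path in $M$ that starts at $u$ and has length at most $i$ is incident with $U_{i-1}$, and all such edges are claimed by then.

Let $s_i$ be $|M|+1$ at the end of stage $i$, where $|M|$ is the number of Maker's edges. Then $|U_i|\leq s_i$. In stage $1$ each player moves at most $\lceil n/b\rceil\leq2n/b$ times, so $s_1\leq1+a+2\Delta\leq4\Delta$. In stage $i\geq2$ each player moves at most $2s_{i-1}n/b$ times, so $s_i\leq(1+2\Delta)s_{i-1}\leq4\Delta s_{i-1}$. Therefore $s:=s_{d-1}$ satisfies
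\begin{equation}\label{eq:ball}
s\leq(4\Delta)^{d-1}\leq\frac{2^{-d}\,n(a+\ln n)}{4\Delta}\leq\frac{b(a+\ln n)}{16a}.
\end{equation}
If $a\geq\ln n$, this gives $s\leq b/8<n/8$. If $a<\ln n$, then $s\leq(2n\ln n)^{1-1/d}<n/8$. So at the end of Phase I at least $n/2$ vertices $v\neq u$ are isolated in $M$.

\smallskip

{\bf Phase II.} For each such $v$, let $E_v$ be the set of edges between $v$ and $U_{d-1}$. These sets are pairwise disjoint, have at most $s$ elements, and contain no edge of Maker. If Breaker owns all of some $E_v$, then the distance between $u$ and $v$ stays greater than $d$, and he wins. If $a\geq\ln n$, he achieves this in one move, as $s\leq b$.

Let $a<\ln n$, and put $q=\lfloor b/(4a)\rfloor$, which is at least $b/(5a)$ for large $n$. Call $E_v$ \emph{alive} while it contains no edge of Maker. In a \emph{sweep}, Breaker claims $q$ free edges in every set that is alive, or all its free edges if there are fewer. Suppose that $t\geq4a$ sets are alive at the start of a sweep. Then the sweep takes at most $t/(4a)+1$ moves, and Maker's replies touch at most $t/4+a\leq t/2$ sets. By~\eqref{eq:ball},
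\[
r:=\lceil s/q\rceil\leq\tfrac58\ln n+1,\qquad\text{so}\qquad\tfrac n2\cdot2^{-r}\geq\sqrt n\geq4a.
\]
Hence some set is still alive after $r$ sweeps, and all its edges belong to Breaker.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

{\bf The leading constant.} Theorem~\ref{thm:main} determines $b_d(a,n)$ only up to a factor depending on $d$. Our strategy gives away constant factors in several places, for example by using separate edges for growing and for bridging. A sharp result would presumably need edges that serve both purposes.

\begin{prob}
For fixed $a,d\geq2$, does $b_d(a,n)\cdot n^{1/d-1}(\ln n)^{1/d}$ converge? If so, determine the limit.
\end{prob}

{\bf Walker-Breaker games.} The growth process and the bridging step both require Maker to claim edges at prescribed places of the board. In the setting of~\cite{CGM}, where her edges have to form a walk, she would first have to travel there, and Breaker could meanwhile take the bridge that she wants. So our proof does not apply to that setting.

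\begin{prob}
For fixed $d\geq2$, determine the order of the threshold bias of the $(2:b)$ Walker-Breaker game on $K_n$ in which Walker wants a spanning subgraph of diameter at most $d$.
\end{prob}

\end{document}
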